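\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title{Universal measurement-based quantum computation on the full Hilbert space of Bose-Einstein condensates utilizing composite graph states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Measurement-based quantum computation (MBQC) processes information by measuring the vertices of a fixed entangled state. Graph states of Bose-Einstein condensates (BECs) and continuous-variable (CV) modes have been proposed for rotating one spin coherent state in the limit of a large atom number $N$. Whether they allow universal computation was left open. We prove that they do, for every finite $N$ and on all $N+1$ levels of each BEC. Homodyne detection and atom counting on a planar graph state of polynomial size implement any circuit of one- and two-BEC unitaries on any input, to any accuracy and without postselection. The only by-products are known Bloch-sphere rotations. At fixed accuracy and register size they take $2\log_2(N+1)+O(1)$ bits per BEC, which is optimal up to the additive constant even if only rotations are to be implemented. The CV modes need not be squeezed.
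\end{abstract}

\maketitle

\section{Introduction}
For a qubit, every unitary operation is a rotation of the Bloch sphere. A two-component Bose-Einstein condensate (BEC) of $N$ atoms also has a Bloch sphere and can serve as a carrier of quantum information \cite{byrnes}. However, its Hilbert space has dimension $N+1$, and rotations form only a small part of its unitary group. In the circuit model, the other unitaries can be built from nonlinear collective gates chosen according to the target \cite{chandra,cartan}. Universality on the Bloch sphere and on the Fock space was recently compared in Ref.~\cite{fujii26}, which assumes qudit-like control of the Fock levels and leaves its realization open.

Measurement-driven protocols for BECs have been more limited. Repeated nondemolition measurements with feedback prepare a maximally entangled pair \cite{mmes}. The teleportation protocols built on that pair transfer spin averages rather than the full state \cite{tele}. The repeater protocol of Ref.~\cite{repeater} uses about $\sqrt N$ levels of each ensemble.

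Measurement-based quantum computation (MBQC) is universal for qubits \cite{rb,rbb}, qudits \cite{qudit}, and continuous variables (CV) \cite{cv}. The qudit scheme needs uniform superpositions of all levels and Fourier-type measurements, which collective rotations of a BEC do not provide. Fujii developed MBQC for one logical qubit per BEC, using direct BEC-BEC interactions \cite{fujii23}. The work closest to ours is Ref.~\cite{fujii24}, where Fujii introduced composite graph states of BECs and CV modes. It argues that, for $N\to\infty$, measurements rotate a given coherent state to any point of the Bloch sphere. It leaves universality open and expects that BEC-BEC edges will be needed for it.

In this paper, we show that composite graph states are universal without such edges. We extend the result of Ref.~\cite{fujii24} from rotations to all unitaries, from one coherent state to arbitrary states of many BECs, and from $N\to\infty$ to every $N$. Our protocol accepts every measurement outcome. We also prove a matching lower bound on the number of by-products. It implies that the by-product-free rotation of Ref.~\cite{fujii24} can only be conditional.

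Several ingredients come from earlier work. The parity encoding of our auxiliary BECs and its measurement by small rotations are from Ref.~\cite{fujii23}. Twisting a spin by erasing the information carried by light appears in Refs.~\cite{trail,leroux}. We also use the ideas of group-covariant teleportation \cite{twist}, approximate randomization \cite{hlsw}, and decoupling \cite{decouple}. Our main new step is an interface of about $2\log_2(N+1)$ rounds of edges and Hadamard gates, which makes the whole state of a BEC accessible to measurements on the rest of the graph.

\section{BEC qubits and CV modes}
In this section, we fix the notation and the allowed measurements. Each BEC has $N\geq1$ atoms in two bosonic modes $a$ and $b$, and we put $d=N+1$. We use
\begin{equation}
\begin{split}
S^x&=a^\dagger b+b^\dagger a,\qquad S^y=-ia^\dagger b+ib^\dagger a,\\
S^z&=a^\dagger a-b^\dagger b,\qquad n=b^\dagger b .
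\end{split}
\end{equation}
A \emph{Bloch rotation} is an operator $e^{-i\theta\,\bm u\cdot\bm S/2}$, up to a phase. These operators form the irreducible spin-$N/2$ representation of SU(2). Two examples are the $z$-axis rotation and the BEC Hadamard gate,
\begin{equation}
R(\xi)=e^{-i\xi n},\qquad H=e^{-3i\pi S^y/4}.
\end{equation}
The coherent states
\begin{equation}
|\pm\rangle\rangle=\frac{(a^\dagger\pm b^\dagger)^N}{\sqrt{2^NN!}}|{\rm vac}\rangle
\end{equation}
are orthogonal, have $S^x=\pm N$, and are exchanged by $(-1)^n$.

A CV mode has $[\hat x,\hat p]=i$ and starts with a wave function proportional to $e^{-x^2/4\sigma^2}$. The vacuum has $\sigma^2=1/2$.

We allow two single-vertex measurements. \emph{Homodyne detection} measures a linear combination of $\hat x$ and $\hat p$. \emph{Counting} applies a Bloch rotation and measures $n$. All operations are taken to be ideal. Errors are given in trace distance $\frac12\|\cdot\|_1$ for states and in diamond distance $\frac12\|\cdot\|_\diamond$ for operations.

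\section{Formalism}
In this section, we define the graph state and state the main result. We then prove it by following the measurements in order.

\subsection{Definition of the graph state and main result}
As in Ref.~\cite{fujii24}, an edge joins a BEC to a mode and stands for the gate $e^{-itn\hat x}$, and Hadamard gates may act between edges. All our edges have the same $t$. Only the coupling $g=t\sigma$ will matter.

There are $D$ \emph{data} BECs, which hold the input and the output. All other BECs start in $|+\rangle\rangle$. They form a square grid with rows $0,\dots,3Dk$ and columns $0,\dots,6\Lambda$, where the integers $k$ and $\Lambda$ are chosen below. The BECs in column $0$ and rows $1,4,\dots,3Dk-2$ are called \emph{ports}. Each data BEC is assigned $k$ consecutive ports. The state is prepared as follows.

\medskip\noindent
1.~For each pair of neighboring grid BECs, join a new mode to both.

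\medskip\noindent
2.~For each data BEC, perform rounds $i=1,\dots,k$. In round $i$, join a new \emph{link} mode to the data BEC and its $i$th port. Join a new \emph{leaf} mode to the data BEC alone. Then apply $H$ to the data BEC.

\medskip
The graph is planar and has only BEC-CV edges. Let $M$ be its number of vertices.

\medskip\noindent
\textbf{Theorem 1.} \emph{Let $N,D,L\geq1$ and $0<\epsilon\leq1/2$. There are
\begin{equation}
k=2\log_2(N+1)+O\big(\log(D/\epsilon)\big)
\end{equation}
and $\Lambda={\rm poly}(N,D,L,1/\epsilon)$ such that the following holds whenever $g^2\geq24MN^2/\epsilon$.}

\emph{(i) Homodyne detection of all modes at fixed angles determines, for each data BEC $v$, a list of Bloch rotations $G_{v,c}$, $c\in\{0,1\}^k$.}

\emph{(ii) Let $U$ be any product of at most $L$ unitaries, each acting on the full Hilbert space of one or two data BECs. Adaptive counting of the grid BECs then returns labels $c_1,\dots,c_D$ and maps the input $|\psi\rangle$ to}
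\begin{equation}
(G_{1,c_1}\otimes\dots\otimes G_{D,c_D})\,U|\psi\rangle .
\label{target}
\end{equation}
\emph{More precisely, the joint state of the lists, the labels, and the output is within trace distance $\epsilon$ of one in which Eq.~(\ref{target}) is exact and the labels are uniformly random. The input may be unknown and entangled with a reference system.}

\medskip
Neither the graph state nor the lists depend on $U$. Thus the theorem has content even when $U$ is itself a Bloch rotation: a continuum of targets is reached with one finite list of corrections, fixed before the target is announced.

\subsection{Measurement of the CV modes}
Consider one mode, and let $A$ be the sum of $n$ over its one or two neighbors. The eigenvalues of $A$ are integers in $[0,2N]$. We measure $\hat p/t+st\hat x$ and call the outcome $q$. With $y=tx$, the Kraus operator on the neighbors is
\begin{equation}
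\begin{split}
K_q&\propto\int dy\;e^{-y^2/4g^2+isy^2/2-i(q+A)y},\\
K_q&=(2\gamma/\pi)^{1/4}\,e^{-(\gamma+i\kappa)(q+A)^2},
\end{split}
\label{kraus}
\end{equation}
up to a phase, where $(\gamma+i\kappa)^{-1}=g^{-2}-2is$. The real part of this relation reads $\gamma^2-g^2\gamma+\kappa^2=0$. Given $\kappa$ with $0<2|\kappa|\leq g^2$, we take the smaller root $\gamma$ and set $s=\kappa/(2g^2\gamma)$. The product of the roots is $\kappa^2$ and the larger one is at least $g^2/2$, so
\begin{equation}
\gamma\leq2\kappa^2/g^2 .
\label{gamma}
\end{equation}

We choose $\kappa=-\pi/2$ for the leaf modes and $\kappa=\pi/2$ for all others. The phase of $K_q$ then acts as
\begin{equation}
U_q=e^{-i\kappa(A^2+2qA)},
\end{equation}
which has period $2$ in $q$. We therefore record only $q\bmod2$. The modulus of $K_q$ multiplies a matrix element $|A\rangle\langle A'|$ by
\begin{equation}
e^{-\gamma(A-A')^2/2}\sqrt{2\gamma/\pi}\;e^{-2\gamma(q+\bar A)^2},
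\end{equation}
where $\bar A=(A+A')/2$. Poisson summation over $q+2\mathbb Z$ turns this factor into
\begin{equation}
e^{-\gamma(A-A')^2/2}\;\frac12\sum_{j\in\mathbb Z}e^{-\pi^2j^2/8\gamma}\,e^{i\pi j(q+\bar A)} .
\label{poisson}
\end{equation}

We compare this with the \emph{ideal} operation, which draws $q$ uniformly from $[0,2)$ and applies $U_q$. The first factor in Eq.~(\ref{poisson}) is the dephasing channel $e^{\gamma\mathcal L}$, with $\mathcal L=-\frac12[A-N,[A-N,\cdot\,]]$. Since $\|\mathcal L\|_\diamond\leq2N^2$, its distance from the identity is at most $\gamma N^2$. The factor $e^{i\pi j\bar A}$ is multiplication by a unitary on both sides, so it has diamond norm one. Using $e^{-u}\leq1/u$, the terms with $j\neq0$ add a distance of at most $\sum_{j\geq1}8\gamma/(\pi^2j^2)=4\gamma/3$. By Eq.~(\ref{gamma}), the error per mode is at most
\begin{equation}
\gamma\,(N^2+4/3)\leq12N^2/g^2 .
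\label{modeerror}
\end{equation}

Detection of a mode commutes with all gates that do not involve it. We may thus regard each mode as measured right after its edges are made, and replace these operations by ideal ones, one at a time. The total error is at most $12MN^2/g^2\leq\epsilon/2$. From now on we use the ideal operations.

A mode between BECs $u$ and $v$ applies
\begin{equation}
(-1)^{n_un_v}\;e^{-i\pi n_u^2/2}e^{-i\pi n_v^2/2}\;R_u(\pi q)R_v(\pi q).
\label{edge}
\end{equation}
On the grid, the known rotations are absorbed into the counting axes. Each port and each interior grid BEC has four neighboring modes, so its twists multiply to $e^{-2\pi in^2}=1$. The other grid BECs will be counted along $z$, where twists have no effect.

On a data BEC, the leaf mode cancels the twist of the link mode. If their outcomes in round $i$ are $q_i'$ and $q_i$, that round applies $HR(\xi_i+\pi c_i)$. Here $\xi_i=\pi(q_i-q_i')$, and $c_i$ is the parity of $n$ on the port. The $k$ rounds together apply the controlled Bloch rotation
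\begin{equation}
G_c=HR(\xi_k+\pi c_k)\cdots HR(\xi_1+\pi c_1).
\label{word}
\end{equation}
The $\xi_i$ are known, independent, and uniform modulo $2\pi$. Equation~(\ref{word}) defines the lists in part (i).

\subsection{Measurement of the grid BECs}
Following Ref.~\cite{fujii23}, we give each grid BEC the logical basis $(|+\rangle\rangle\pm|-\rangle\rangle)/\sqrt2$. These two states contain only even and only odd $n$, respectively. On their span, the Pauli operators are $Z=(-1)^n$ and $X=S^x/N$, and $(-1)^{n_un_v}$ is the qubit CZ gate. The grid is therefore exactly a qubit cluster state whose inputs are the ports.

Counting along $x$ measures $X$. Applying $e^{-i\theta S^x/2N}$, measuring $n$, and keeping its parity $o$ projects with $\langle o|e^{-i\theta X/2}$. We call this the $\theta$-measurement. For $\theta=0$ it measures $Z$. These measurements suffice for the following standard patterns \cite{rbb}, in which $\mathsf H$ is the qubit Hadamard gate.

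\medskip\noindent
1.~A $Z$ measurement deletes a vertex and applies $Z^o$ to its neighbors. We first delete all vertices not used below.

\medskip\noindent
2.~The row of each port is a wire. An $X$ measurement moves its qubit to the next column and applies $X^o\mathsf H$.

\medskip\noindent
3.~Keep one vertex next to a wire. It is in the state $|\pm\rangle$ when the wire qubit has $Z=\pm1$. Since $\langle o|e^{-i\theta X/2}|\pm\rangle=(\pm1)^oe^{\mp i\theta/2}/\sqrt2$, its $\theta$-measurement applies $Z^oe^{-i\theta Z/2}$ to the wire.

\medskip\noindent
4.~Keep both vertices between adjacent wires in one column, and measure them in $X$ with outcomes $o,o'$. For wire bits $u,v$ the amplitude is proportional to
\begin{equation}
\sum_{e,f\in\{0,1\}}(-1)^{(u+o)e+ef+f(v+o')}=2(-1)^{(u+o)(v+o')} .
\end{equation}
This is a CZ gate up to Pauli operators.

\medskip
Divide the grid into blocks of six columns. We use patterns 3 and 4 only in the second and fifth columns of a block, so that they do not touch one another. If they apply $E_1$ and $E_2$, the block applies $\mathsf H^2E_2\mathsf H^3E_1\mathsf H=E_2\mathsf HE_1\mathsf H$. One block thus gives an $x$ rotation, a $z$ rotation, a CZ gate on adjacent wires, or the identity. The known Pauli operators only change the signs of later angles and flip outcomes. The last column is measured in $Z$.

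Therefore, counting implements exactly any circuit of $\Lambda$ such gates on the ports, followed by a readout of the bits $c$.

\subsection{Arbitrary unitaries on the data BECs}
We now choose that circuit. First consider one data BEC, and put $K=2^k$. By Eq.~(\ref{word}), the BEC and its ports enter the cluster in the state
\begin{equation}
V|\psi\rangle=\frac1{\sqrt K}\sum_cG_c|\psi\rangle\otimes|c\rangle .
\end{equation}
Define $F:\mathbb C^d\otimes\mathbb C^d\to\mathbb C^K$ by
\begin{equation}
F|i\rangle|j\rangle=\sqrt{d/K}\,\sum_c\langle i|G_c|j\rangle\,|c\rangle .
\end{equation}
Let $|\Phi\rangle=d^{-1/2}\sum_i|i\rangle|i\rangle$, with the data BEC as its first factor. Then
\begin{equation}
V|\psi\rangle=(1\otimes F)\,|\Phi\rangle|\psi\rangle .
\end{equation}
If $F$ were an isometry, the ports would hold the entire input, and a circuit on the ports could apply $U$ to it. We show that this is nearly so.

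For $K\geq d^2$, take a polar decomposition $F=W\sqrt\Gamma$, where $\Gamma=F^\dagger F$ and $W$ is an isometry. Define the isometry $V_0|\psi\rangle=(1\otimes W)|\Phi\rangle|\psi\rangle$. Let $\rho$ be the reduced input state of the data BEC, and put $\omega=(1/d)\otimes\rho$. We have $\tr\Gamma\omega=\|V\psi\|^2=1$ and $(\sqrt\Gamma-1)^2\leq(\Gamma-1)^2$. Hence
\begin{equation}
\|(V-V_0)\psi\|^2=\tr(\sqrt\Gamma-1)^2\omega\leq\tr\Gamma^2\omega-1 .
\label{polar}
\end{equation}
Substituting the definition of $F$ and writing $h=G_c^\dagger G_{c'}$ gives
\begin{equation}
\begin{split}
\tr\Gamma^2\omega&=\frac d{K^2}\sum_{c,c'}\tr(h\rho)\,\overline{\tr h}\\
&=\frac d{K^2}\sum_{c,c'}\tr\big[(\rho\otimes1)(h\otimes\bar h)\big].
\end{split}
\label{moment}
\end{equation}

The representation $h\otimes\bar h$ is the direct sum of the spin-$l$ representations $\mathcal D^l(h)$, $l=0,\dots,N$. Let $\Pi_l$ project onto the $l$th summand. By Schur's lemma, its partial trace over the second factor is $(2l+1)/d$ times the identity. Define
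\begin{equation}
B_l=\E_\xi\,J_l^\dagger J_l,\qquad J_l=\frac1K\sum_c\mathcal D^l(G_c).
\end{equation}
The average of $h\otimes\bar h$ over $c,c',\xi$ is $\bigoplus_lB_l$, with $B_0=\Pi_0$ and $0\leq B_l\leq\|B_l\|\Pi_l$. Equations (\ref{polar}) and (\ref{moment}) now give, for every input,
\begin{equation}
\E_\xi\|(V-V_0)\psi\|^2\leq\eta^2:=\sum_{l=1}^N(2l+1)\|B_l\| .
\label{eta}
\end{equation}

Next, we bound $\|B_l\|$ for $l\geq1$. In the basis $|m\rangle$, $-l\leq m\leq l$, the rotation $R(\xi)$ acts as $e^{i\xi m}$. Averaging $e^{i\pi c_im}$ over $c_i$ gives the projector $P$ onto even $m$. With $\Delta=\mathcal D^l(H)$,
\begin{equation}
J_l=\Delta Pe^{i\xi_km}\cdots\Delta Pe^{i\xi_1m}.
\end{equation}
We average $J_l^\dagger J_l$ over $\xi_k,\dots,\xi_1$ in this order. Each average removes the off-diagonal elements. Thus $B_l$ is diagonal, vanishes on odd $m$, and has the entries of $T^{k-1}\bm1$ on even $m$. Here $\bm1$ is the all-ones vector and
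\begin{equation}
T_{mm'}=|\langle m'|\Delta|m\rangle|^2\qquad(m,m'\ {\rm even}).
\end{equation}

We need two entrywise bounds. Let $\bm e$ be the unit vector at $m=0$. The operator $\Delta^\dagger(2P-1)\Delta$ is a $\pi$ rotation about the $x$ axis, which sends $|m\rangle$ to a multiple of $|-m\rangle$. Since $(T\bm1)_m=\langle m|\Delta^\dagger P\Delta|m\rangle$, we obtain
\begin{equation}
T\bm1\leq\tfrac12(\bm1+\bm e).
\label{rows}
\end{equation}
Put $w_j=4^{-j}\binom{2j}j$. The values of the spherical harmonics on the equator give $T_{m0}=w_{(l+m)/2}\,w_{(l-m)/2}$ for even $l$, and $T_{m0}=0$ for odd $l$. Vandermonde's identity gives $w_iw_j\leq w_{i+j}$. Also, $w_l\leq1/\sqrt{\pi l}$, and $w_l\leq3/8$ for $l\geq2$. Hence
\begin{equation}
T\bm e\leq\tau_l\bm1,\qquad\tau_l=\min\{3/8,\,1/\sqrt{\pi l}\}.
\label{column}
\end{equation}
Adding Eqs.~(\ref{rows}) and (\ref{column}) yields $T(\bm1+\bm e)\leq(\frac12+\tau_l)(\bm1+\bm e)$. The entries of $T$ are nonnegative, so we can iterate:
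\begin{equation}
\|B_l\|\leq2\left(\tfrac12+\tau_l\right)^{k-1}.
\end{equation}
For $l\geq k^2$ this is at most $4e^{2/\sqrt\pi}2^{-k}<13\cdot2^{-k}$. For $l<k^2$ it is at most $3(7/8)^k$. Summing over $l$ in Eq.~(\ref{eta}), we find
\begin{equation}
\eta^2\leq13\,d^2\,2^{-k}+3k^4(7/8)^k .
\label{etabound}
\end{equation}
The second term is $O(0.9^k)$, uniformly in $N$. So, for a large enough absolute constant $C$, the choice
\begin{equation}
k=2\lceil\log_2d\rceil+\lceil C\log_2(D/\epsilon)\rceil
\end{equation}
gives $\eta\leq\epsilon/(4D)$.

Finally, we return to $D$ data BECs. Let $\bm V$ and $\bm V_0$ be the tensor products of their isometries. Replacing the factors one at a time and using Eq.~(\ref{eta}) gives $\E_\xi\|(\bm V-\bm V_0)\phi\|\leq D\eta$ for each fixed state $\phi$, with or without a reference system.

Write the indices $i,j$ in binary, and extend each $W$ to a $k$-qubit unitary that maps $|i\rangle|j\rangle|0\cdots0\rangle$ to $W|i\rangle|j\rangle$. Let $\hat W$ be the tensor product of these unitaries. Let $\hat U$ apply the gates of $U$ to the $j$ registers, acting trivially on unused binary values. The circuit that we run on the ports is
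\begin{equation}
\tilde U=\hat W\hat U\hat W^\dagger .
\end{equation}
By construction $\tilde U\bm V_0=\bm V_0U$. Applying the last bound to $\psi$ and to $U\psi$,
\begin{equation}
\E_\xi\|\tilde U\bm V\psi-\bm VU\psi\|\leq2D\eta\leq\epsilon/2 .
\end{equation}
Reading the ports of $\bm VU|\psi\rangle$ gives uniform labels and exactly the state (\ref{target}). The trace distance of two pure states is at most the norm of their difference, and measurement does not increase it. Together with the homodyne error, the total error is at most $\epsilon$.

It remains to count gates. Every $j$-qubit unitary is exactly a product of $2^{O(j)}$ one-qubit and CZ gates \cite{barenco}. The circuit $\tilde U$ consists of at most $2D+L$ unitaries on at most $k$ qubits each. Restricting to adjacent wires costs a factor $O(Dk)$. Thus $\Lambda=(D+L)D\,2^{O(k)}$ suffices for all $\xi$ and $U$, and this is polynomial in $N,D,L,1/\epsilon$. The counting angles are obtained by linear algebra on matrices of polynomial size. This completes the proof of Theorem~1.

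As an example, let $U$ be the swap of two data BECs. The measurements then teleport all $N+1$ levels of one BEC to the other, and a single Bloch rotation completes the transfer.

\subsection{The number of by-products}
We now show that the lists cannot be much shorter, even if only rotations are wanted. The argument is the no-signaling argument familiar from teleportation and remote control \cite{bennett,huelga}.

Consider any scheme for one data BEC in which a random target rotation $U$ is announced after the last operation on that BEC and its reference. Arbitrary operations on the other systems may follow. The scheme then either fails or names a by-product from a list of $K$ unitaries fixed before the announcement. Let $\mathcal F$ be its success probability times its fidelity on success, averaged over $U$.

\medskip\noindent
\textbf{Theorem 2.} \emph{For a Haar-random Bloch rotation, $\mathcal F\leq K/(N+1)^2$ if the input is half of a maximally entangled pair, and $\mathcal F\leq K/(N+1)$ if it is a coherent state. For a uniformly random $z$ rotation of $|+\rangle\rangle$,}
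\begin{equation}
\mathcal F\leq K\,2^{-N}\binom N{\lfloor N/2\rfloor}=O(K/\sqrt N).
\label{zbound}
\end{equation}

To prove this, condition on all outcomes obtained before the announcement. Let $\chi$ be the state of the data BEC and its reference at that time. Let $\chi_{c,U}$ be their unnormalized state when $G_c$ is named. Operations on other systems do not change $\chi$, so $\chi_{c,U}\leq\chi$. Hence
\begin{equation}
\begin{split}
\mathcal F&=\E_U\sum_c\langle\psi|U^\dagger G_c^\dagger\,\chi_{c,U}\,G_cU|\psi\rangle\\
&\leq K\,\big\|\E_U\,U|\psi\rangle\langle\psi|U^\dagger\big\| .
\end{split}
\end{equation}
In the first two cases the averaged state is $1/d^2$ or $1/d$, by Schur's lemma. In the third it is diagonal in $n$ with binomial weights. This proves Theorem~2.

Error $\epsilon$ on all inputs therefore requires $K\geq(1-\epsilon)(N+1)^2$. For fixed $D$ and $\epsilon$, Theorem~1 meets this bound up to a constant factor while implementing all unitaries. Equation~(19) of Ref.~\cite{fujii24} describes a $z$ rotation with no by-product, which is the case $K=1$. By Eq.~(\ref{zbound}), such a rotation can have fidelity near one only with probability $O(N^{-1/2})$.

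\section{Quantum computation on several graphs}
We now ask which graphs support the computation. Reference~\cite{fujii24} imposes three rules. The first allows only BEC-CV edges, and we have kept it. The other two match the number of measured BECs to the number of modes, so that delta functions can be integrated. They are not needed here, because Eq.~(\ref{kraus}) is regular.

\medskip\noindent
(a). 2-D cluster states

\medskip\noindent
Place BECs on the sites of a square lattice with even coordinate sum, and modes on the other sites. Count along $z$ the BECs whose coordinates are both odd. This only adds a known integer to $A$ in Eq.~(\ref{kraus}), which is absorbed into $q$. What remains is our grid. Thus Theorem~1 also holds with the alternating square lattice in place of the grid.

\medskip\noindent
(b). Graphs with parallel modes

\medskip\noindent
Replace each mode by $r$ copies with the same neighbors. Measure each copy with parameters $\kappa/r$ and $\gamma'\leq2\kappa^2/(r^2g^2)$, which is possible when $rg^2\geq\pi$. Let $\bar q$ be the mean of the outcomes $q_j$. Since
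\begin{equation}
\sum_j(q_j+A)^2=r(\bar q+A)^2+\sum_j(q_j-\bar q)^2 ,
\end{equation}
the copies act as Eq.~(\ref{kraus}) with outcome $\bar q$ and $\gamma=r\gamma'\leq2\kappa^2/(rg^2)$. Theorem~1 therefore holds when $rg^2\geq24MN^2/\epsilon$, where $M$ refers to the original graph. Vacuum modes and any fixed $t>0$ suffice, and the graph remains planar and of polynomial size.

\medskip\noindent
(c). 1-D, star, tree, and ring graphs

\medskip\noindent
These graphs cannot replace the grid. We adapt the entanglement-width argument of Ref.~\cite{width}. Take a tree with $M$ vertices, equal edge times, product inputs, and $D\geq3$ outputs. Write its state as a tensor network in which each edge carries the value of $n$. Replace each vertex by a path with one node for each of its edges. Along the path of a BEC, a bond carries the state of that BEC. Along the path of a mode, it carries a partial sum of the $n$'s. All bonds have dimension at most $MN+1$.

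The resulting tree has degree at most three, so some bond has at least $D/3$ outputs on each side. After single-vertex measurements, the Schmidt rank across that bond is at most $MN+1$. The fidelity with $\lfloor D/3\rfloor$ maximally entangled pairs across it is then at most $(MN+1)/d^{\lfloor D/3\rfloor}$, whatever local corrections are made. These pairs need only $\lfloor D/3\rfloor$ gates, yet a tree needs exponentially many vertices to prepare them. For a ring, cutting two edges splits the outputs evenly and bounds the rank by $d^2$.

\medskip\noindent
(d). Graphs without Hadamard gates

\medskip\noindent
All edges commute with $n$. Without Hadamard gates, an output that starts in $|+\rangle\rangle$ keeps a binomial distribution of $n$ when averaged over outcomes. By concavity, its mean entropy is at most the Shannon entropy of that distribution, $\frac12\log_2N+O(1)$. A maximally entangled pair needs $\log_2(N+1)$. For large $N$, the Hadamard gates in step 2 of the preparation therefore cannot be omitted, whatever the shape of the graph.

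\section{Conclusion and Discussion}
We proved that composite graph states of BECs and CV modes are universal for MBQC on the full Hilbert space of the BECs, which answers the question left open in Ref.~\cite{fujii24}. The protocol works for every $N$ and needs no postselection. It uses only coherent spin states, Gaussian modes, BEC-CV edges, Hadamard gates, homodyne detection, and counting. Its by-products are Bloch rotations, so they can be undone by one collective pulse or absorbed into a final counting axis. Their number has the optimal dependence on $N$.

The result concerns ideal operations. The polynomial overhead is large, and we have not optimized it. We assumed that $N$ is known and that counting resolves single atoms. The grid stores its qubits in cat states, which are sensitive to particle loss, and the data BECs have no spare levels for error correction. Since the grid is a qubit cluster state, known fault-tolerant methods for graph states \cite{aliferis} are a natural starting point. A version of Theorem~1 that tolerates atom and photon loss remains an open problem.

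\end{document}
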